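\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{tm}{Theorem}
\newtheorem{crl}[tm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thrm}[lem]{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hr}{\overline{H}}

\title{Rasmussen's spectral sequence by unknotting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rasmussen's theorem that the HOMFLY homology of a
link is the first page of a spectral sequence which converges to its
\(sl(N)\) homology, and whose pages are link invariants. We prove invariance
first and deduce convergence from it by changing crossings. The argument needs
no MOY decompositions of matrix factorizations and no algorithm for
simplifying graphs.
\end{abstract}

\maketitle

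\section{Introduction}

Khovanov and Rozansky associate two kinds of reduced homology to an oriented
link \(L\) with a marked component. The triply graded group
\(\Hr^{i,j,k}(L)\) of \cite{KRII} categorifies the HOMFLY polynomial, and the
doubly graded group \(\Hr_N^{I,J}(L)\) of \cite{KRI} categorifies the
\(sl(N)\) polynomial. The latter is the case \(p=x^{N+1}\) of a group
\(\Hr_p(L)\) which can be defined for any polynomial \(p\). Prompted by the
conjectures of \cite{DGR}, Rasmussen related the two as follows
\cite[Theorems 2 and 5.1]{Ras}.

\begin{tm}
\label{Thm:Main}
For every \(p\in\Q[x]\) there is a spectral sequence \(E_r(p)\) with
\[
E_1(p)\cong\Hr(L)\qquad\text{and}\qquad E_\infty(p)\cong\Hr_p(L).
\]
For \(r\geq1\), the pair \((E_r(p),d_r)\) is determined up to isomorphism by
\(L\) and its marked component. The differential \(d_r\) changes \((j,k)\) by
\((-2r,2-2r)\), and if \(\deg p\geq2\), then \((k-j)/2\) induces the
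homological grading on \(\Hr_p(L)\). If \(p=x^{N+1}\) with \(N>0\), then
\(d_r\) has degree \((2Nr,-2r,2-2r)\), and \(i+Nj\) induces the polynomial
grading \(I\) on \(\Hr_N(L)\).
\end{tm}

\begin{crl}
\label{Cor:Limit}
If \(K\) is a knot and \(N\) is large enough, \(\Hr_N^{I,J}(K)\) is isomorphic
to the sum of the groups \(\Hr^{i,j,k}(K)\) with \(i+Nj=I\) and
\((k-j)/2=J\).
\end{crl}

The purpose of this paper is to give a simpler proof. It is easy to define the
spectral sequence and to identify its first page. The hard step is to identify
its limit, and this rests on a vanishing theorem: a certain iterated homology
of a closed braid graph lives in a single degree
(Proposition~\ref{Prop:Vanish} below).

The earlier proofs of the vanishing theorem that we know of work by simplifying
the graph. Rasmussen develops a theory of quasi-isomorphisms and twists for
\(\Z\)--graded matrix factorizations, uses it to lift the four
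Murakami--Ohtsuki--Yamada (MOY) relations, and then applies an induction scheme
of Wu \cite{Wu}. Wedrich \cite{Wed}, who treats colored links as well, uses a
technique based on the annular evaluation algorithm of Queffelec and Rose
\cite{QR}; see also \cite{QRS}. In these approaches, invariance is a separate
matter.

We reverse the order and obtain the vanishing theorem from invariance. The
groups which ought to vanish form a chain complex, and the same calculations
which show that the spectral sequence is invariant show that the homology of
this complex is invariant. That homology is zero for unlinks. By induction on
the number of crossings, it is unaffected by changing a crossing or making it
singular. So it is always zero. For a graph the complex has no differential, and
the groups themselves must vanish. This takes the place of the whole graph
calculus.

For this to work in the reduced theory, we must be able to move the marked
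point. We do so with an identity in the braid group, which trades the move for
two stabilizations. What remains is one standard fact about Koszul complexes
and one calculation with a single crossing.

We quote two results: Markov's theorem, and Rouquier's braid relations for
complexes of bimodules \cite{Rou}. The second involves neither \(p\) nor braid
closures. It plays the role of the Reidemeister II and III equivalences of
\cite{KRII}, which are quoted in \cite{Ras}. From \cite{Ras} we take the
definitions, but assume none of the lemmas.

Several ingredients are not new. The construction of the spectral sequence, the
auxiliary crossings which we call dummies, the map used for a stabilization, and
the formal deductions in section~\ref{Sec:Relation} come from \cite{Ras}. The
passage from Koszul complexes to bimodules is due to Khovanov \cite{KhSoergel}.
It was extended to nonzero potentials by Webster \cite{Web} and Becker
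\cite{Bec}, and it underlies the descriptions of the differentials in
\cite{Cau,BGHW}. Our way of moving the marked point is a braid version of
sweeping a strand across the sphere, as in \cite{KhPatterns}. Other Markov
theorems, for marked braids and for tangles, appear in \cite{RW,BC}. Finally,
the induction is modeled on the classical proof that the skein relation
determines the HOMFLY polynomial \cite{HOMFLY}. We have not seen it used for
the vanishing theorem.

Section~\ref{Sec:Defs} contains the definitions. We prove invariance in
section~\ref{Sec:Inv} and the vanishing theorem in section~\ref{Sec:Graphs}.
Section~\ref{Sec:Relation} identifies the limit.

\section{Definitions}
\label{Sec:Defs}

We use the definitions and normalizations of \cite[\S2]{Ras}, written in
coordinates adapted to braids. As in the proof given there, all groups are
computed from connected closed braid diagrams.

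\subsection{Matrix factorizations}
A \emph{factorization} with potential \(W\) over a commutative ring \(Q\) is a
free module of finite rank with a \(\Z\)--grading \(\gr_h\) and maps \(d_\pm\)
of degree \(\pm1\), such that \(d_\pm^2=0\) and \(d_+d_-+d_-d_+=W\). Potentials
add under tensor product. We write \(\{a,f\}\) for the factorization with one
copy of \(Q\) in each of the degrees \(-1\) and \(0\), and with \(d_+=f\) and
\(d_-=a\).

A complex of factorizations has a second grading \(\gr_v\) and a differential
\(d_v\) which raises it by one and commutes with \(d_\pm\). The usual signs are
understood in tensor products and total complexes. Our modules also have a
grading \(q\), in which all variables have degree \(2\). The \emph{triple
grading} is \((q,2\gr_h,2\gr_v)\), and \(\{i,j,k\}\) denotes a shift in it.

\subsection{Diagrams and edge rings}
A \emph{diagram} \(D\) on \(b\) strands is the closure of a word in letters
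\(\sigma_i,\sigma_i^{-1},s_i,\epsilon_i\) \((1\leq i<b)\), together with a
marked edge. These letters stand for \emph{positive}, \emph{negative},
\emph{singular} and \emph{dummy} crossings in the \(i\)th column, that is,
between positions \(i\) and \(i+1\). All four are four-valent vertices of the
diagram. To \emph{erase} a dummy is to replace it by two parallel arcs. A
diagram without singular crossings represents the marked link obtained by
erasing its dummies.

We write \((\beta,m)\) for the closure of the word \(\beta\), marked at
position \(m\) on the level where \(\beta\) begins and ends. Moving a letter
which does not touch position \(m\) from one end of \(\beta\) to the other does
not change this diagram.

For now, suppose \(D\) is connected, so that each column contains a crossing.
The ring \(R(D)\) is generated over \(\Q\) by one variable for each edge. The
relations say that the variable of the marked edge is zero, and that at each
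crossing the incoming and outgoing variables have the same sum. Thus at a
crossing \(c\) we can write the incoming variables, from left to right, as
\(x,y\), and the outgoing ones as \(x+t,y-t\), where \(t=t_c\).

Let \(x_1,\dots,x_b\) be the variables at the beginning of \(\beta\). Following
the strands through \(\beta\) and closing up, we find that for \(D=(\beta,m)\),
\begin{equation}
\label{Eq:Ring}
R(D)=\Q[x_1,\dots,x_b,\,t_c]\big/(x_m,\tau_1,\dots,\tau_{b-1}),
\end{equation}
where \(\tau_i\) is the sum of the \(t_c\) in the \(i\)th column. This is a
polynomial ring.

\subsection{The KR-complex}
In \(\Q[x,y,t]\), put
\[
u=y-x-t,\qquad g=\frac{p(x+t)+p(y-t)-p(x)-p(y)}{tu}.
\]
The numerator vanishes when \(t=0\) and when \(u=0\), so \(g\) is a polynomial.
To a dummy and to a singular crossing we assign the factorizations
\[
O=\{ug,\,t\}\qquad\text{and}\qquad S=\{g,\,tu\}.
\]
The generator of \(S\) in \(\gr_h=-1\) has \(q=2\), and the other three
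generators have \(q=0\). Let \(\chi_1:S\to O\) be multiplication by \(u\) in
degree \(-1\) and by \(1\) in degree \(0\). Let \(\chi_0:O\to S\) be
multiplication by \(1\) in degree \(-1\) and by \(u\) in degree \(0\). To a
positive and to a negative crossing we assign the complexes
\begin{equation}
\label{Eq:Cones}
S\{0,0,-2\}\xrightarrow{\ \chi_1\ }O
\qquad\text{and}\qquad
O\xrightarrow{\ \chi_0\ }S\{-2,0,2\}.
\end{equation}
Interchanging left and right replaces \((t,u,g)\) by \((-t,-u,g)\), and so
leaves all four objects unchanged up to isomorphism.

The complex \(C(D)\) is the tensor product of these objects over \(R(D)\), one
for each crossing. Every edge is incoming once and outgoing once, so its
potential is zero. The maps \(d_+\) and \(d_v\) have degrees \((2,2,0)\) and
\((0,0,2)\) and do not depend on \(p\). If \(p=x^{N+1}\), then \(d_-\) has
degree \((2N,-2,0)\).

\subsection{The homologies and the spectral sequence}
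Let
\[
A(D)=H(C(D),d_+).
\]
This is a double complex under the maps induced by \(d_-\) and \(d_v\), which
we denote by the same symbols. Let \(w\) be the number of positive crossings
minus the number of negative ones. If \(D\) is an ordinary connected braid
diagram of \(L\), then by definition
\begin{align}
\Hr(L)&=H(A(D),d_v)\{-w+b-1,\;w+b-1,\;w-b+1\},\label{Eq:Shift}\\
\Hr_p(L)&=H\big(H(C(D),d_++d_-),d_v\big).\label{Eq:Hp}
\end{align}
(In \cite{Ras}, \(\Hr\) is written over the ring of differences of edge
variables. Setting the marked variable to zero identifies that ring with
\(R(D)\).) The homological grading on \(\Hr_p\) is \(\gr_v\). For
\(p=x^{N+1}\), the polynomial grading is \(I=q+(N-1)(\gr_h+w)\).

We define \(E_r(p)\) by filtering the total complex \((A(D),d_v+d_-)\) by
\(\gr_h\), and applying the shift in \eqref{Eq:Shift}. The filtration is finite
and \(d_0=d_v\), so \(E_1(p)=\Hr(L)\). The differential \(d_r\) is a zigzag of
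\(r\) forward steps along \(d_-\) and \(r-1\) backward steps along \(d_v\), so
it has the degrees stated in Theorem~\ref{Thm:Main}.

If \(\deg p\leq1\), then \(d_-=0\), and every page equals
\(\Hr(L)\cong\Hr_p(L)\). In this case the theorem only asserts the invariance
of \(E_1\), which does not depend on \(p\). So \emph{we assume from now on that
\(\deg p\geq2\)}.

We will also take the homology of \(A(D)\) in the other direction. For
\(n\in\Z\), let
\[
G_n(D)=\text{the part of \(H(A(D),d_-)\) with }\gr_h=1-b+n,
\]
viewed as a complex with differential \(d_v\).

\section{Invariance}
\label{Sec:Inv}

Write \(D\approx D'\) if the spectral sequences of \(D\) and \(D'\) are
isomorphic from the first page on, preserving gradings, and \(G_n(D)\) is
homotopy equivalent to \(G_n(D')\) for all \(n\). For the first condition, it
is enough to give a map of double complexes which preserves the shifted
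gradings and is an isomorphism on \(d_v\)--homology. In this section we prove

\begin{prop}
\label{Prop:Inv}
If \(D\) and \(D'\) represent the same marked link, then \(D\approx D'\).
\end{prop}

\subsection{Koszul factorizations}

\begin{lem}
\label{Lem:Koszul}
Let \(F=\bigotimes_i\{a_i,f_i\}\), where \(f_1,\dots,f_n\) is a regular
sequence in \(Q\). Let \(\pi:F\to Q/(f_1,\dots,f_n)\) be the quotient map in
degree \(0\), and zero in other degrees. For any factorization \(K\) over
\(Q\), the map
\[
\pi\otimes1:F\otimes K\to K/(f_1,\dots,f_n)K
\]
commutes with \(d_\pm\) and is an isomorphism on \(d_+\)--homology.
\end{lem}

\begin{proof}
Clearly \(\pi d_+=0\). Also \(\pi d_-=0\), since \(0\) is the top degree of
\(F\). The Koszul complex \((F,d_+)\) resolves \(Q/(f_1,\dots,f_n)\), and
tensoring with the bounded free complex \((K,d_+)\) preserves isomorphisms on
homology.
\end{proof}

Suppose that a dummy \(c\) is not the only crossing in its column. By
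\eqref{Eq:Ring}, \(t_c\) is a nonzero element of \(R(D)\), and \(R(D)/(t_c)\)
is the ring of the diagram with \(c\) erased. Applying the lemma to \(F=O\), we
see that erasing \(c\) does not change the graded double complex \(A(D)\).

We may therefore define \(A(D)\) for a disconnected diagram by adding dummies
until it is connected. Two ways of doing this give isomorphic results, as we
see by adding both sets of dummies at once. From now on we add and erase
dummies freely.

\subsection{Braid relations}
Let \(R=\Q[x_1,\dots,x_b]\). We regard \(R\)--bimodules as modules over
\(\Q[\mathbf x,\mathbf x']\), with the primed variables acting on the right.
Let \(B_i=R\otimes_{R^i}R\), where \(R^i\) consists of the polynomials
symmetric in \(x_i\) and \(x_{i+1}\). Put
\[
T(\sigma_i)=\big[\,B_i\xrightarrow{\ 1\ }R\,\big],\qquad
T(\sigma_i^{-1})=\big[\,R\xrightarrow{\ x_{i+1}-x_i'\ }B_i\{-2\}\,\big],
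\]
where \(R\) is in homological degree \(0\), the arrows are labeled by the image
of \(1\), and \(\{-2\}\) is a shift in \(q\). For a word \(\beta\) in the
\(\sigma_i^{\pm1}\), let \(T(\beta)\) be the corresponding tensor product over
\(R\).

\begin{thrm}[Rouquier {\cite[Proposition 3.2 and Lemma 3.3]{Rou}}]
\label{Thm:Rou}
If \(\beta\) and \(\tilde\beta\) represent the same braid, then \(T(\beta)\)
and \(T(\tilde\beta)\) are homotopy equivalent complexes of graded bimodules.
\end{thrm}

\noindent Rouquier works with the ring generated by the \(x_i-x_{i+1}\). To get
our version, tensor with \(\Q[x_1+\dots+x_b]\) and shift the homological degree
by the writhe.

\begin{lem}
\label{Lem:Braid}
If \(\beta\) and \(\tilde\beta\) represent the same braid, then
\((\beta,m)\approx(\tilde\beta,m)\).
\end{lem}

\begin{proof}
Put \(\rho=\epsilon_1\cdots\epsilon_{b-1}\) and \(D=(\beta\rho,m)\). Let
\(\mathbf x\) and \(\mathbf x'\) be the variables at the beginning and end of
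\(\beta\). The factors coming from \(\rho\) are obtained by extension of
scalars from a factorization \(K\) over
\[
\Q[\mathbf x,\mathbf x']\big/\big(x_m,\ \textstyle\sum x_i-\sum x_i'\big).
\]
It has potential \(\sum p(x_i)-\sum p(x_i')\), and it does not depend on
\(\beta\).

The relations \(\tau_i\) eliminate the variables \(t_c\) belonging to \(\rho\),
so \(R(D)\) is the polynomial ring over \(R/(x_m)\) on the \(t_c\) belonging to
\(\beta\). Choose \(O\) or \(S\) at each crossing of \(\beta\). The entry of
\(d_+\) at \(c\) is then \(t_c\) or \(t_cu_c\). Up to sign, this is a monic
polynomial in \(t_c\) whose coefficients involve only \(\mathbf x\) and the
\(t\)'s of earlier crossings. Hence these entries form a regular sequence.

For a single crossing in column \(i\), we have \(u=x_{i+1}-x_i'\) and
\(tu=x_i'x_{i+1}'-x_ix_{i+1}\). So \(R[t]/(t)=R\) and \(R[t]/(tu)=B_i\), and the
degree \(0\) parts of \(\chi_1\) and \(\chi_0\) induce the differentials of
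\(T(\sigma_i^{\pm1})\). Applying Lemma~\ref{Lem:Koszul} to each choice, we get
an isomorphism of graded double complexes
\[
A(D)\cong\Phi(T(\beta)),\qquad\text{where}\quad
\Phi(M)=\big(H(M\otimes_{\Q[\mathbf x,\mathbf x']}K,\,d_+),\,d_-\big).
\]
Here \(\Phi\) is applied term by term. It is an additive functor on the
bimodules which are annihilated by the potential of \(K\). These include all
tensor products of the \(B_i\), since \(\sum p(x_i)\) is symmetric.

Now apply \(\Phi\) to the maps and homotopies given by Theorem~\ref{Thm:Rou}.
The result is a homotopy equivalence for \(d_v\) in which all the maps and
homotopies preserve \(\gr_h\) and commute with \(d_-\). It induces an
isomorphism on \(E_1\) and a homotopy equivalence on each \(G_n\).
\end{proof}

\subsection{Stabilization}
To \emph{stabilize} a diagram, add an unmarked strand on the far left or the far
right, and put one positive or negative crossing anywhere in the new column.

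\begin{lem}
\label{Lem:Stab}
If \(D'\) is a stabilization of \(D\), then \(D'\approx D\).
\end{lem}

\begin{proof}
We may assume that \(D\) is connected and, by symmetry, that the new strand is
on the right. By \eqref{Eq:Ring}, the new crossing has \(t=0\), and
\(R(D')=R(D)[y]\), where \(y\) is the variable of the new strand. At this
crossing we therefore have
\[
d_+=0,\qquad u=y-x,\qquad ug=p'(x)-p'(y).
\]
Put \(P=\Q[x,y]\). Since \(P\) is free over \(\Q[x]\), we get
\(A(D')=A(D)\otimes_{\Q[x]}Z\), where \(Z\) is
\[
\begin{CD}
P @<{ug}<< P\\
@A{u}AA @AA{1}A\\
P @<{g}<< P
\end{CD}
\qquad\qquad\text{or}\qquad\qquad
\begin{CD}
P @<{g}<< P\\
@A{1}AA @AA{u}A\\
P @<{ug}<< P
\end{CD}
\]
according as the crossing is positive or negative. The horizontal arrows are
\(d_-\), and the vertical ones are \(d_v\).

First consider the columns. Let \(\phi:Z\to P/(u)=\Q[x]\) be the quotient map
on the target of the vertical arrow \(u\), and zero on the other three copies
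of \(P\). It satisfies \(\phi d_-=\phi d_v=0\), and it is a \(\Q[x]\)--linear
homotopy equivalence for \(d_v\). So \(1\otimes\phi:A(D')\to A(D)\) is a map of
double complexes which is an isomorphism on \(E_1\). The surviving generator of
\(Z\) has degree \((0,-2,0)\) or \((-2,0,2)\). This cancels the change in the
shift \eqref{Eq:Shift}, which is \((0,2,0)\) or \((2,0,-2)\).

Now consider the rows. Since \(\deg p\geq2\), the leading coefficients of \(g\)
and \(ug\) as polynomials in \(y\) are nonzero rational numbers. So the
horizontal arrows are injective, and their cokernels are free over \(\Q[x]\).
The projection from \(Z\) onto these cokernels commutes with \(d_v\), and on
each row it is a \(\Q[x]\)--linear homotopy equivalence. Hence
\(H(A(D'),d_-)\) is the tensor product over \(\Q[x]\) of \(H(A(D),d_-)\) with
the complex
\[
P/(g)\xrightarrow{\ u\ }P/(ug)
\qquad\text{or}\qquad
P/(ug)\xrightarrow{\ 1\ }P/(g).
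\]
The first map is injective with cokernel \(P/(u)\). The second is surjective
with kernel \((g)/(ug)\cong P/(u)\). All these modules are free over \(\Q[x]\),
so both complexes are homotopy equivalent to a copy of \(\Q[x]\) with
\(\gr_h=-1\) and \(\gr_v=0\). As \(b\) has increased by one, it follows that
\(G_n(D')\simeq G_n(D)\).
\end{proof}

\subsection{Moving the mark}
No further algebra is needed for this step.

\begin{lem}
\label{Lem:Mark}
In an ordinary closed braid diagram, the mark can be moved through a crossing
by a sequence of the moves in Lemmas~\ref{Lem:Braid} and \ref{Lem:Stab} and
their inverses.
\end{lem}

\begin{proof}
Write \(\sim\) for the equivalence relation generated by these moves. It is
preserved by the symmetry \(\sigma_i\mapsto\sigma_i^{-1}\), and by the symmetry
\(\sigma_i\mapsto\sigma_{b-i}\), \(m\mapsto b+1-m\). So it suffices to treat
one strand of a positive crossing, that is, to show that
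\((\sigma_m\alpha,m+1)\sim(\alpha\sigma_m,m)\) for every braid word \(\alpha\).
Put
\[
\lambda=\sigma_1\cdots\sigma_{m-1},\quad
\mu=\sigma_{m+1}\cdots\sigma_{b-1},\quad
\delta=\lambda\sigma_m\mu,\quad
\gamma=\mu^{-1}\alpha\lambda^{-1}.
\]
In the braid group, \(\delta\gamma=\lambda(\sigma_m\alpha)\lambda^{-1}\) and
\(\gamma\delta=\mu^{-1}(\alpha\sigma_m)\mu\). Since \(\lambda\) does not touch
position \(m+1\) and \(\mu\) does not touch position \(m\), we have
\[
(\sigma_m\alpha,m+1)\sim(\delta\gamma,m+1)
\qquad\text{and}\qquad
(\alpha\sigma_m,m)\sim(\gamma\delta,m).
\]
Let a prime denote the substitution \(\sigma_i\mapsto\sigma_{i+1}\). On \(b+1\)
strands, the braid
\(\Delta=\sigma_1\cdots\sigma_b=\delta\sigma_b=\sigma_1\delta'\) satisfies
\(\Delta\sigma_i=\sigma_{i+1}\Delta\) for \(i<b\). Thus
\(\Delta\gamma=\gamma'\Delta\). Stabilizing on the right, using this identity,
and destabilizing on the left, we obtain
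\[
(\delta\gamma,m+1)\sim(\delta\sigma_b\gamma,m+1)
\sim(\gamma'\sigma_1\delta',m+1)\sim(\gamma\delta,m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Inv}]
Erase all dummies. Markov's theorem \cite[Chapter 2]{KT} replaces an isotopy
between two closed braids by a sequence of braid group relations, cyclic
permutations of words, stabilizations and destabilizations, which induces the
same correspondence between components. A cyclic permutation changes only the
level at which the diagram is cut open, and by Lemma~\ref{Lem:Mark} we can
carry the mark along its component to the new level. The other moves are
covered by Lemmas~\ref{Lem:Braid} and \ref{Lem:Stab}.
\end{proof}

\section{Braid Graphs and Crossing Changes}
\label{Sec:Graphs}

We can now prove the vanishing theorem.

\begin{prop}
\label{Prop:Vanish}
For any diagram \(D\) on \(b\) strands, \(H(A(D),d_-)\) is zero outside
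\(\gr_h=1-b\). In other words, \(G_n(D)=0\) for \(n\neq0\).
\end{prop}

\begin{proof}
Fix \(n\neq0\). We first show that \(G_n(D)\) is acyclic for every connected
diagram \(D\), by induction on the number of crossings which are not dummies.

Given such a crossing, let \(D_+,D_-,D_s\) and \(D_0\) be the diagrams obtained
by making it positive, negative, singular and a dummy. All four have the same
ring and the same number of strands. By \eqref{Eq:Cones}, \(C(D_+)\) and
\(C(D_-)\) are mapping cones. The complex \(G_n\) is obtained from \(C\) by
applying an additive functor in each vertical degree, so up to shifts in \(q\)
and \(\gr_v\),
\begin{align*}
G_n(D_+)&\cong\mathrm{Cone}\big(G_n(D_s)\to G_n(D_0)\big),\\
G_n(D_-)&\cong\mathrm{Cone}\big(G_n(D_0)\to G_n(D_s)\big).
\end{align*}
By induction, \(G_n(D_0)\) is acyclic. So if one of \(G_n(D_+)\), \(G_n(D_-)\)
and \(G_n(D_s)\) is acyclic, all three are.

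We are therefore free to make each crossing other than a dummy positive or
negative, as we please. Choose the signs so that the diagram, with its dummies
erased, is descending. It then represents an unlink, say with \(\ell\)
components. (At the start of the induction this is already the case.) By
Proposition~\ref{Prop:Inv}, we may replace it by a diagram
\((\epsilon_1\cdots\epsilon_{\ell-1},m)\) on \(\ell\) strands.

In this diagram every \(t_c\) is zero. So \(d_+=d_v=0\), and \(d_-\) is the
Koszul differential of the elements
\[
p'(x_i)-p'(x_{i+1})\in\Q[x_1,\dots,x_\ell]/(x_m)\qquad(1\leq i<\ell).
\]
Order these by moving outward from position \(m\). Each is then a nonzero
multiple of a monic polynomial of positive degree in a new variable, so they
form a regular sequence. The homology of \(d_-\) thus lies in the lowest degree
\(\gr_h=1-\ell\), and \(G_n=0\). This completes the induction.

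If \(D\) has only singular and dummy crossings, then \(d_v=0\), so the acyclic
complex \(G_n(D)\) is zero. For general \(D\), if we forget \(d_v\), then
\(C(D)\) is a direct sum of the factorizations of such diagrams, with no shifts
in \(\gr_h\). So \(G_n(D)=0\) in this case too.
\end{proof}

\section{From \(\Hr\) to \(\Hr_N\)}
\label{Sec:Relation}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We found \(E_1(p)\) and the degrees of the \(d_r\) in section~\ref{Sec:Defs},
and invariance is part of Proposition~\ref{Prop:Inv}. It remains to identify
the limit \(H(A(D),d_v+d_-)\).

Filter this total complex by \(\gr_v\) instead of \(\gr_h\). The first page is
\(H(A(D),d_-)\), which lies in a single value of \(\gr_h\) by
Proposition~\ref{Prop:Vanish}. Hence
\begin{equation}
\label{Eq:First}
H(A(D),d_v+d_-)\cong H(G_0(D),d_v).
\end{equation}

Next, let \(C^h\) be the part of \(C(D)\) with \(\gr_h=h\), and filter
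\((C(D),d_++d_-)\) by
\[
F_n=\ker(d_+|_{C^n})\oplus\bigoplus_{h<n}C^h.
\]
The map \(d_-\) lowers \(\gr_h\) and preserves \(\ker d_+\), so it sends
\(F_n\) into \(F_{n-1}\). The quotient \(F_n/F_{n-1}\) is therefore the complex
\[
C^{n-1}/\ker d_+\xrightarrow{\ d_+\ }\ker(d_+|_{C^n}).
\]
So the first page of the resulting spectral sequence is \(A(D)\), with
differential \(d_-\). By Proposition~\ref{Prop:Vanish}, the second page is
\(G_0(D)\) and lies in a single filtration degree. This gives an isomorphism
\begin{equation}
\label{Eq:Second}
H(C(D),d_++d_-)\cong G_0(D)
\end{equation}
which is natural for filtered chain maps. In particular, it commutes with
\(d_v\). Combining \eqref{Eq:Hp}, \eqref{Eq:First} and \eqref{Eq:Second}, we
see that the limit is \(\Hr_p(L)\).

Finally, we compare gradings. The shifted gradings on the spectral sequence are
\[
(i,j,k)=(q-w+b-1,\ 2\gr_h+w+b-1,\ 2\gr_v+w-b+1).
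\]
The isomorphism \eqref{Eq:First} preserves \((k-j)/2\), and \eqref{Eq:Second}
preserves \(\gr_v\). When \(p=x^{N+1}\), they also preserve \(i+Nj\) and
\(q+(N-1)\gr_h\) respectively, since the relevant total differentials are
homogeneous for these gradings. On \(G_0(D)\) we have \(\gr_h=1-b\), and so
\[
(k-j)/2=\gr_v,\qquad i+Nj=q+(N-1)(\gr_h+w).
\]
These are the homological and polynomial gradings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Limit}]
Both \(\chi_0\chi_1\) and \(\chi_1\chi_0\) are multiplication by \(u\). So
\(u\) is null-homotopic on each of the complexes \eqref{Eq:Cones}, and it acts
by zero on \(\Hr(K)\). Now \(u=y-(x+t)=(y-t)-x\) is, up to sign, the change in
the edge variable along either strand of the crossing. Since \(K\) is a knot,
every edge variable acts on \(\Hr(K)\) as the marked one does, namely by zero.
But \(\Hr(K)\) is a finitely generated \(R(D)\)--module, so it is finite
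dimensional. As \(d_r\) raises \(i\) by \(2Nr\), all the \(d_r\) with
\(r\geq1\) vanish when \(N\) is large.
\end{proof}

\end{document}
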